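# Viscosity Windows and a Second Phase Transition in the Linear Response of the GOY Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The GOY shell model has a static solution that carries energy from a forced shell to a viscous sink. We determine the linear response of this solution when the shell ratio λ is large, with proofs that are uniform as the viscosity ν goes to zero. The main results are: (i) The inertial-range eigenvalues form three geometric ladders in each of the magnitude and phase sectors, and are given to leading order by explicit cubics. (ii) The magnitude sector has a phase transition of its own, at a coupling that tends to $\epsilon_*=0.6309\ldots$ as λ grows. Below it the number of unstable modes stays bounded. Above it, two thirds of the inertial magnitude modes are unstable in windows that recur periodically in $\log\nu$. (iii) In other windows the solution has no unstable mode at all. (iv) The proposed limit $1-\lambda^{-2/3}$ for the border of stability is therefore false for large λ.

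## 1 Introduction

A turbulent cascade has as many relaxation rates as it has length scales. Shell models let one ask precisely what happens to these rates as viscosity is removed. Kadanoff, Lohse and Schörghofer [1] studied this question for the static solution of the GOY model, using numerical work at $\lambda=2$ and scaling arguments. They found geometric ladders of eigenvalues, and a transition at which one third of the phase eigenvalues become unstable together. They proposed that, as $\nu\to0$, the border of stability in the coupling ε approaches Biferale's value

$$\epsilon_{bif}=1-\lambda^{-2/3}.$$

This paper solves the linear response problem for large λ and finds a different outcome. Put $a=1-\epsilon$. The viscous range passes one number ζ, defined below, to the whole inertial range. When ζ is of order one, the magnitude eigenvalues are, to leading order, positive multiples of the roots of

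$$Q_M(s)=a\zeta s^3+a^2(1+a+\zeta)s^2+a(2+a+\zeta)s+1. \tag{1}$$

By the Routh–Hurwitz criterion, two roots lie in the right half-plane exactly when

$$H(\zeta)=a^2(1+a+\zeta)(2+a+\zeta)-\zeta<0. \tag{2}$$

The minimum of $(1+a+\zeta)(2+a+\zeta)/\zeta$ over $\zeta>0$ is $(\sqrt{1+a}+\sqrt{2+a})^2$. So (2) has solutions exactly when $\epsilon>\epsilon_*$, where $1-\epsilon_*=0.3691\ldots$ is the root in $(0,1)$ of

$$a^3-5a^2-a+1=0.$$

For $\epsilon=2/3$, for example, the unstable window is $2/3<\zeta<14/3$. As ν decreases, ζ sweeps through this window again and again. Since $\epsilon_{bif}\to1$ for large λ, all of this happens below $\epsilon_{bif}$.

Section 2 treats the static solution and Section 3 its inertial-range spectrum. Section 4 establishes the transition and the return to stability, and Section 5 summarizes. Two appendices prove existence of the static solution and exact scaling at fixed λ.

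### 1.1 The model

The model is due to Gledzer [2] and to Yamada and Ohkitani [3]. We use the form and forcing of [1], with infinitely many shells:

$$\dot U_n=\delta_{n,1}-\big(k_nU_{n+1}U_{n+2}-\epsilon k_{n-1}U_{n-1}U_{n+1}-a k_{n-2}U_{n-1}U_{n-2}\big)^*-\nu k_n^2U_n . \tag{3}$$

Here $n\ge1$, $k_n=\lambda^{n-1}$, $U_0=U_{-1}=0$ and $0<\epsilon<1$. A *positive static solution* is a time-independent solution with $U_n=u_n>0$ for all $n$. Its real perturbations form the magnitude sector, and its imaginary perturbations form the phase sector.

The loss of stability of the static solution was first studied numerically in [4]. With forcing on the fourth shell, the authors of [5] found numerically that the solution and its border of stability oscillate with $\log\nu$. They also saw the magnitude sector become unstable first near $\lambda=2.8$. Mailybaev [6] found a related dependence on the choice of viscosities in the inviscid limit of the real model. In [1] a magnitude instability is reported at $\epsilon\approx0.558$ for $\lambda=2$, above $\epsilon_{bif}$, but is not analyzed.

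The rigorous results known to us concern other states or models. The fixed point of the dyadic model attracts all nonnegative solutions [7]. Unstable modes have been counted for Sabra equilibria maintained by a force on many shells [8].

We take the triple-product variables from [9] and the Fibonacci balance of the viscous range from [5]. From [1] we take the ideas that viscosity supplies boundary conditions for the magnitude response and that conservation laws govern the phase response.

To state the result, compare viscous loss with forward transfer by setting

$$z_n=\frac{\nu k_nu_n}{u_{n+1}u_{n+2}},\qquad N=\min\{n: z_n\ge\lambda^{-3}\},\qquad \zeta=\lambda^2z_N .$$

Thus $N$ marks the end of the inertial range. Let $\mathcal U_M$ and $\mathcal U_\phi$ count the eigenvalues with positive real part in the two sectors, with algebraic multiplicity. Finally, define

$$D_n=\frac{1-(-a)^n}{1+a},\qquad D_\infty=\frac1{1+a},\qquad \nu_*^2=aD_\infty\prod_{i\ge0}\frac{D_{3i+1}}{D_{3i+2}} .$$

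**Theorem 1.** *Fix $\epsilon\in(0,1)$, $\gamma>0$ and a compact set $I\subset(0,\infty)$. There are $\lambda_0$ and $C_0$ such that, for each $\lambda\ge\lambda_0$ and all sufficiently small ν, a positive static solution exists. Every such solution has the following properties.*

*(a) $|N-\frac34\log_\lambda(1/\nu)|\le C_0$ and $\mathcal U_\phi\le C_0$.*

*(b) If $H(\zeta)\ge\gamma$, then $\mathcal U_M\le C_0$. If $H(\zeta)\le-\gamma$, then $|\mathcal U_M-\frac23N|\le C_0$.*

*(c) If $\nu=\nu_0\lambda^{-4J}$ with $J$ an integer and $\nu_0\in I$, then $N=3J-1$, $|\zeta-(\nu_0/\nu_*)^4|\le\gamma$ and $\mathcal U_\phi=0$.*

*(d) If also $\nu_0\ge\nu_1$, a constant depending only on ε, then every eigenvalue has negative real part, except for a simple zero forced by symmetry.*

For $\epsilon<\epsilon_*$ we have $\min H>0$, so the first case of (b) covers every small viscosity. For $\epsilon>\epsilon_*$, parts (b)–(d) give intervals of stability and intervals of instability that alternate as $\nu\to0$.

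## 2 Scaling of the static solution

Throughout, λ is large and $\eta=\lambda^{-1/2}$. The constants $c$ and $C$, and those implied by $O$ and $\asymp$, depend only on ε unless stated otherwise.

Define

$$m_n=\frac{u_n^2}{u_1},\qquad d_n=\nu k_n^2m_n,\qquad \Delta_n=\frac{k_nu_nu_{n+1}u_{n+2}}{u_1}.$$

We represent the force by setting $\Delta_0=0$ and $\Delta_{-1}=1/a$. The static equations and the definitions give, for $n\ge1$,

$$\Delta_n+d_n=\epsilon\Delta_{n-1}+a\Delta_{n-2},\qquad d_1d_nd_{n+1}d_{n+2}=\nu^4\lambda^{4n+2}\Delta_n^2 . \tag{4}$$

The energy flux $\Pi_n=\Delta_n+a\Delta_{n-1}$ is positive, with $\Pi_0=1$ and $\Pi_{n-1}-\Pi_n=d_n$. Hence $\sum d_n\le1$, and $d_k\le\Pi_n$ for $k>n$.

The sequence $D_n$ solves the first equation of (4) with $d=0$ and the same initial values. It satisfies $\epsilon\le D_n\le1$ for $n\ge1$.

Now $z_n=d_n/\Delta_n$. Put $R_n=\Delta_n/\Delta_{n-1}$, with $1/R_1=0$, and for $n\ge3$ put

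$$h_n=d_n/\Delta_{n-2}=a+R_{n-1}(\epsilon-R_n).$$

Then (4) yields

$$R_n(1+z_n)=\epsilon+a/R_{n-1}\quad(n\ge2),\qquad z_nR_{n+1}=\lambda^{-4}h_{n+3}\quad(n\ge1). \tag{5}$$

The second relation can also be written as

$$d_{n+3}=\lambda^4R_{n+1}^2d_n\qquad\text{or}\qquad m_{n+3}=\lambda^{-2}R_{n+1}^2m_n. \tag{6}$$

**Lemma 2.** *The index $N$ is finite, and $N\ge2$ for small ν. With $z=z_N$ and $x=1/(1+z)$,*

$$\lambda^{-3}\le z\le C\lambda,\qquad R_n=O(\lambda^{-1})\ \ (n>N),\qquad d_n+|\Delta_n-D_n|\le C\lambda^{-3}2^{n-N}\ \ (n<N). \tag{7}$$

*Up to factors $1+O(\lambda^{-1})$,*

$$\Delta_N=xD_N,\quad d_N=(1-x)D_N,\quad d_{N+1}=aD_{N-1}+\epsilon xD_N,\quad d_{N+2}=axD_N. \tag{8}$$

*Proof.* For $2\le n<N$, (5) gives $\epsilon/2\le R_n\le C$. If $N$ were infinite, (6) would make $d_n$ unbounded.

Suppose $z_n\ge\lambda^{-3}$. By (6) and $d_{n+3}\le\Pi_{n+1}$,

$$R_{n+1}^2\le\lambda^{-1}(R_{n+1}+a).$$

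So $R_{n+1}\le2\eta$, and (5) gives $z_{n+1}\ge1$. By induction this holds for all $n\ge N$. Therefore $h_n=a+O(\eta)$ for $n\ge N+2$, and (5) improves the bound to $R_{n+1}=O(\lambda^{-1})$.

If $N=1$, then $d_1\ge\lambda^{-3}/2$ and $\nu^4\lambda^6=d_1^2(\epsilon-R_2)h_3\ge c\lambda^{-6}$. This excludes small ν.

For $N\ge2$ we have $R_N=\lambda^{-4}h_{N+2}/z_{N-1}\ge c/\lambda$, so $z\le C\lambda$. For $n<N$ we have $d_n\le\lambda^{-3}$ and, when $n\ge4$, $d_{n-3}\le d_n/8$. Together with

$$\Delta_n=D_n-\sum_{k=1}^nD_{n-k+1}d_k$$

this proves (7). The first equation of (4) at $n=N,N+1,N+2$ gives (8). ∎

By (7), $\log R_n=O(a^n+\lambda^{-3}2^{n-N})$ for $2\le n<N$. Errors therefore do not accumulate when (6) is iterated. For $j\equiv N-1\pmod3$, set

$$\omega_j=\nu k_{N+1}^2\,\lambda^{-2(N-1-j)/3},\qquad\text{so that}\qquad\omega_{j+3}=\lambda^2\omega_j.$$

Equations (6) and (8) give, for $j\le N-1$,

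$$(m_j,m_{j+1},m_{j+2})\simeq\frac{D_\infty}{\omega_j}\Big(\frac ax,\ \lambda^2(1-x),\ a+\epsilon x\Big). \tag{9}$$

Each entry with positive index is correct up to a factor that is $\asymp1$ and equals $1+O(a^j+\lambda^{-1})$.

Next we relate $N$ and $z$ to the viscosity. At $n=N$, (4) reads $\nu^4\lambda^{4N+2}=z\,d_1d_{N+1}h_{N+2}$. Computing $d_1$ from (6) and (8) gives

$$\nu^4\lambda^{16J}\asymp\begin{cases}\lambda^2z(1+z),&N=3J-1,\\ \lambda^{-2}z,&N=3J,\\ \lambda^{-6}z^2/(1+z),&N=3J+1.\end{cases} \tag{10}$$

Up to constants, the three right sides range over $[\lambda^{-1},\lambda^4]$, $[\lambda^{-5},\lambda^{-1}]$ and $[\lambda^{-12},\lambda^{-5}]$. This proves the estimate of $N$ in Theorem 1(a).

It also shows that $\nu=\nu_0\lambda^{-4J}$, with $\nu_0\in I$, forces $N=3J-1$ and keeps ζ in a compact subset of $(0,\infty)$. In that case $d_1=\lambda^{-4J}d_{N+2}\prod_{i=0}^{J-1}R_{3i+2}^{-2}$, whence

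$$\nu_0^4=\zeta\,\nu_*^4\,\big(1+O(\lambda^{-1}+a^{3J})\big), \tag{11}$$

with a constant that may depend on $I$. Appendix A shows that positive static solutions exist for all small ν.

## 3 Eigenvalue spectrum

### 3.1 Linear response

The sequence $k_nu_n$ is bounded. In each sector, the linearization of (3) on $\ell^2$ is therefore $-\nu k_n^2$ plus a bounded operator. It has compact resolvent.

Write the perturbation as $u_n\phi_ne^{\sigma t}$ or $iu_n\phi_ne^{\sigma t}$, with $\phi_0=\phi_{-1}=0$. Put

$$\theta_n=\phi_n+\phi_{n+1}+\phi_{n+2},\qquad (K\phi)_n=\Delta_n\theta_n-\epsilon\Delta_{n-1}\theta_{n-1}-a\Delta_{n-2}\theta_{n-2}.$$

By (4), row $n$ of the eigenvalue problem is

$$\sigma m_n\phi_n+(K\phi)_n+2d_n\phi_n=0\quad\text{(magnitude)},\qquad \sigma m_n\phi_n-(K\phi)_n=0\quad\text{(phase)}. \tag{12}$$

The phase sector has the exact zero mode $\phi=(0,1,-1,0,1,-1,\dots)$.

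For $l\ge3$, let $\mathcal T_l$ be the space of sequences $(\phi_n)_{n\ge l-2}$ with $u\phi\in\ell^2$ that solve all rows $n\ge l$. **This space has dimension at most two.** Indeed, sufficiently high rows are diagonally dominant on $\ell^2$, so two consecutive values determine all later ones. Earlier values follow by backward recursion, since $\Delta_{n-2}\ne0$.

Put $\kappa_n=\sigma/(\nu k_n^2)$. For $n\ge N+2$, dividing row $n$ by $d_n$ gives

$$(1+\kappa_n)\phi_n=\pm(\phi_{n-2}+\phi_{n-1})+O(\lambda^{-1})\max_{|k-n|\le2}|\phi_k|, \tag{13}$$

with the upper sign for magnitudes. Suppose that $\operatorname{Re}\sigma\ge0$ or $|\kappa_{N+2}|\le\frac12$. Then (13) is a contraction in the norm $\sup_n3^{N-n}|\phi_n|$, and its solutions have $u\phi\in\ell^2$. They fill out $\mathcal T_{N+2}$. In particular, $\phi_{N+2}$ and $\phi_{N+3}$ are uniformly bounded linear functions of $(\phi_N,\phi_{N+1})$.

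### 3.2 Eigenvalue spectra

Equation (9) groups the shells into blocks $B_j$, indexed by $j\equiv N-1\pmod3$. There are two cases.

- **Case I**, $z\le1/\lambda$: take $B_j=\{j,j+1,j+2\}$ and $\mu=(a,\zeta,1)$.
- **Case II**, $z>1/\lambda$: take $B_j=\{j,j+2,j+4\}$ and $\mu=(a/x,\ a+\epsilon x,\ 1-x)$.

In either case the values of $m_n$ on $B_j$ are $D_\infty\mu/\omega_j$, to the accuracy of (9). Also $\max\mu/\min\mu\le C\lambda$. With $\bar\mu=(\max\mu\cdot\min\mu)^{1/2}$, define the adjacent annuli

$$\mathcal A_j=\{\sigma:\ \lambda^{-1}\le\bar\mu|\sigma|/\omega_j<\lambda\}.$$

In Case I, let $Q_M$ be the cubic (1) and let

$$Q_\phi(s)=a\big[\zeta s^3+(1+a\zeta)s^2+(1+a^2+\zeta)s+a^2\big]. \tag{14}$$

In Case II, write $\mu=(\mu_0,\mu_1,\mu_2)$ and let

$$\begin{aligned}Q_M(s)&=(\mu_2s+1/a)(\mu_0\mu_1s^2+b\mu_0s+a),\\ Q_\phi(s)&=(\mu_2s+a^2)(\mu_0\mu_1s^2+a\mu_0s+a),\end{aligned}\qquad b=\frac{a\,[1-2\epsilon x(1-x)]}{a+\epsilon x+a^2(1-x)}\asymp1. \tag{15}$$

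**Theorem 3.** *Given $\gamma'>0$, there are $n_0$ and $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$ and $n_0\le j\le N-n_0$. In each sector, $\mathcal A_j$ contains exactly three eigenvalues. They are $\omega_js_i(1+\gamma_i)$, where the $s_i$ are the roots of that sector's cubic and $|\gamma_i|\le\gamma'$.*

*At fixed λ and ζ, the triple of eigenvalues divided by $\omega_j$ converges as $j\to\infty$ and $N-j\to\infty$.*

The last statement makes the scaling law $\sigma^{(j+3)}=\lambda^2\sigma^{(j)}$ of [1] asymptotically exact. It is proved in Appendix B. For the first statement we eliminate all shells outside $B_j$.

Let $\sigma\in\mathcal A_j$. Shells in earlier blocks are *frozen*: they have $|\sigma|m_n\ge c/\eta$, so their rows say

$$\phi_n=O(\eta)\max_{|k-n|\le2}|\phi_k|.$$

Shells $n\le N+1$ in later blocks have $|\sigma|m_n=O(\eta)$. Let $l$ be the first shell after $B_j$. Put $t_n=|\sigma|m_n$ for $l\le n\le N+1$, and $t_n=|\kappa_n|$ for $n\ge N+2$. By (6) and $d_{N+1}\asymp1$,

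$$t_n\le C\eta\,(a/2)^{n-l}\qquad(n\ge l). \tag{16}$$

We now find $\mathcal T_l$ under condition (16).

### 3.3 Eigenvalues in the magnitude sector

By (13), $\phi_{N+2}=\phi_N+\phi_{N+1}$ up to $O(\eta)$ times the size of the data. Using (7) and (8), the remaining rows differ from the following reduced system by coefficients whose moduli sum to $O(\eta)$:

$$D_n\theta_n=\epsilon D_{n-1}\theta_{n-1}+aD_{n-2}\theta_{n-2}\qquad(l\le n<N), \tag{17}$$

$$\begin{aligned}2D_N(\phi_N+x\phi_{N+1})&=\epsilon D_{N-1}\theta_{N-1}+aD_{N-2}\theta_{N-2},\\ 2aD_{N-1}\phi_{N+1}-2\epsilon xD_N\phi_N&=aD_{N-1}\theta_{N-1}.\end{aligned} \tag{18}$$

We check that this perturbation is harmless however long the inertial range is. Put

$$e_n=\phi_{n+3}-\phi_n=\theta_{n+1}-\theta_n,\qquad w_n=D_nD_{n+1}e_n.$$

With a source $r_n$ added on its right side, (17) becomes

$$w_{n-1}=-aw_{n-2}+D_{n-1}r_n. \tag{19}$$

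Hence $\sum|e_n|$, and so $\sup|\phi_n|$, is bounded by $C$ times the sum of $\sum|r_n|$ and the size of the initial data $(\phi_{l-2},\dots,\phi_{l+1})$. It follows that the true and reduced forward solutions differ uniformly by $O(\eta)$ times the size of the data.

Rows $N$ and $N+1$ impose two linear conditions on these four data. The reduced conditions (18) are uniformly independent. To see this, apply them to three-periodic sequences with $\theta=0$. As conditions on $(\phi_N,\phi_{N+1})$ they have determinant

$$4D_N(aD_{N-1}+\epsilon x^2D_N)\ge c.$$

Thus, in terms of the initial data, **$\mathcal T_l$ is a plane within $O(\eta)$ of the solution plane of (17)–(18).**

Now let $n_0\le j\le N-n_0$. The sequence $(-a)^{n-l}$ solves the reduced system with total error $O(a^{n_0})$. So does the three-periodic sequence $p$ with

$$(p_j,p_{j+1},p_{j+2})=\big(x(a-\epsilon+2\epsilon x),\ a(1-x),\ a+\epsilon x\big),$$

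as substitution in (18) shows. These two sequences are uniformly independent. They therefore span $\mathcal T_l$ up to an error

$$\tau=O(\eta+a^{n_0}).$$

Number the shells from $j$, so that shell $j$ is shell 0. To accuracy τ,

$$(K\phi)_n/D_\infty=\phi_{n+2}+a\phi_{n+1}-\phi_{n-1}-a\phi_{n-2},$$

the frozen components vanish, and the tail is $\psi_n=\alpha p_n+\beta(-a)^n$.

*Case I.* We may take $p=(1,0,1)$, and $\phi_n=\psi_n$ for $n\ge1$. This gives

$$\phi_3=\phi_2+(a+a^2)\phi_1,\qquad\phi_4=-a^3\phi_1.$$

Rows 0, 1, 2, divided by $D_\infty$, then have matrix $s\operatorname{diag}\mu+L$, where $s=\sigma/\omega_j$ and

$$L=\begin{pmatrix}0&a&1\\-1&a+a^2&1+a\\-a&a^2-1&a\end{pmatrix}.$$

The principal minors on $\{0,1\}$, $\{0,2\}$ and $\{1,2\}$ are $a$, $a$ and $1+a$, and $\det L=1$. So $\det(s\operatorname{diag}\mu+L)$ is (1).

*Case II.* Shell 1 is frozen and $\phi_n=\psi_n$ for $n\ge3$. Row 3 gives

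$$\phi_2=\psi_2+a\psi_1=\alpha(p_2+ap_1).$$

Together with $\phi_4=\alpha p_1+\beta a^4$, this determines α and β with uniform bounds. The cascade terms in rows 0, 2, 4 are

$$\phi_2,\qquad\alpha(p_1+ap_0)-a\phi_0,\qquad-a^2\psi_1.$$

Since $p_1+ap_0=a[1-2\epsilon x(1-x)]$, we obtain

$$L=\begin{pmatrix}0&1&0\\-a&b&0\\0&*&1/a\end{pmatrix},$$

where the star is a bounded entry. This gives $Q_M$ in (15).

### 3.4 Phase response and conservation laws

The two conservation laws of the model correspond to the homogeneous solutions $1$ and $(-a)^n$ of (4). They allow us to sum the phase equation from the viscous end. The rows $n\ge l$ hold if

$$\Delta_n\theta_n=-\sum_{k\ge n+2}D_{n-k+1}\,\sigma m_k\phi_k\qquad(n\ge l-2). \tag{20}$$

This follows from the recursion for $D$ and the values $D_0=0$, $D_{-1}=1/a$.

In this sum $|D_{n-k+1}|\le Ca^{n-k}$ and $|\sigma|m_k/\Delta_n\le Ct_k$. For $n\ge N$ the second bound uses $d_k\le C\Delta_{k-2}\le C\Delta_n$. By (16),

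$$\sum_{n\ge l-2}|\theta_n|\le C\eta\sup|\phi|.$$

The sequence φ is recovered from $\phi_{l-2}$, $\phi_{l-1}$ and θ by summation. So (20) is a contraction on bounded sequences with these two values prescribed. By the dimension bound, its solutions fill out $\mathcal T_l$. **To accuracy $O(\eta)$, the phase tail is therefore given by $\theta_n=0$ for $n\ge l-2$.**

In Case I this means $\theta_1=\theta_2=0$. In Case II it means $\theta_3=\theta_4=0$, and row 3 gives $\phi_3=-\phi_2-\epsilon\phi_4$. The respective matrices are

$$L=\begin{pmatrix}0&-a&-1\\1&1&\epsilon\\a&a&a\end{pmatrix},\qquad L=\begin{pmatrix}0&-1&0\\a&a&a\epsilon-1\\0&0&a^2\end{pmatrix}.$$

They give $Q_\phi$ in (14) and (15).

### 3.5 From cubics to eigenvalues

In each of the four calculations, the equations outside $B_j$ are a small perturbation of a uniformly invertible system. They have a unique solution for prescribed values on $B_j$. The compression of the linearized operator to the shells outside $B_j$ thus has no eigenvalue in $\mathcal A_j$. It has compact resolvent, so the Schur complement formula applies. The eigenvalues in $\mathcal A_j$, with multiplicity, are the zeros of $\det F$, where $F$ is holomorphic and

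$$F(s)=s\operatorname{diag}\big(\mu_i(1+O(\tau))\big)+L+O(\tau).$$

Write the cubic as $Q=\sum c_ks^k$. From (1), (14) and (15), each $c_k$ is comparable to the $k$-th elementary symmetric function of μ. In Case II this uses $\mu_1\le C\mu_0$. Expanding the determinant gives

$$|\det F-Q|\le C\tau\sum_kc_k|s|^k\le C\tau\,c_3\prod_i(|s|+|s_i|),$$

whereas $|Q|=c_3\prod_i|s-s_i|$.

Both $L$ and $L^{-1}$ are bounded, so $c/\max\mu\le|s_i|\le C/\min\mu$. The points $\omega_js_i$ thus lie well inside $\mathcal A_j$. Outside the discs $|s-s_i|<C\tau^{1/3}|s_i|$ we have $|\det F-Q|<|Q|$. Rouché's theorem, applied to each component of the union of these discs, proves the first part of Theorem 3. ∎

## 4 The phase transition

### 4.1 Establishment of the transition

We first account for the eigenvalues outside the inertial annuli. Put $\Lambda=\eta\,\nu k_{N+2}^2$.

**Lemma 4.** *Each sector has exactly $N+1$ eigenvalues with $|\sigma|<\Lambda$. It has none with $|\sigma|\ge\Lambda$ and $\operatorname{Re}\sigma\ge0$.*

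*Proof.* In both regions, (13) eliminates the shells $n\ge N+2$. This leaves the matrix $\sigma\operatorname{diag}(m_1,\dots,m_{N+1})+E(\sigma)$, where $E$ has bounded absolute row sums.

By (9), $\Lambda m_n\ge c/\eta$ for all $n\le N+1$. So the matrix is diagonally dominant when $|\sigma|\ge\Lambda$, which proves the second claim. Multiplying $E$ by a parameter in $[0,1]$ moves no zero of the determinant across $|\sigma|=\Lambda$. This proves the first. ∎

The annuli of Theorem 3 lie in this disc and contain all but $O(n_0)$ of its eigenvalues. It remains to locate the roots of the cubics.

A cubic with positive coefficients is stable if $c_1c_2>c_0c_3$. It has one conjugate pair in the right half-plane if $c_1c_2<c_0c_3$. For (1), the difference $c_1c_2-c_0c_3$ is $aH(\zeta)$. For (14) it is always positive.

We need stability with a uniform angular margin, including at extreme values of ζ.

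- As $\zeta\to0$, two roots of (1) tend to $-1/a$ and $-1/(a+a^2)$. Two roots of (14) tend to $-1$ and $-a^2$.
- As $\zeta\to\infty$, two roots of each cubic tend to the roots of $s^2+as+1$.

In both limits the third root is real and negative. By compactness, the roots of (14) lie in a fixed sector $|\arg(-s)|\le\pi/2-c$. So do those of (1) when $H(\zeta)\ge\gamma$, with $c$ now depending on γ. The same holds for (15), because $b\asymp1$ and $\mu_0/\mu_1\ge c$.

The set $H(\zeta)\le-\gamma$ is compact in $(0,\infty)$ and belongs to Case I for large λ. On it, two roots of (1) lie in a fixed closed sector of the open right half-plane, and the third is negative.

Choose $\gamma'$ in Theorem 3 smaller than these margins. Every inertial annulus then contains no unstable phase eigenvalue. It contains no unstable magnitude eigenvalue if $H\ge\gamma$, and exactly two if $H\le-\gamma$. There are $N/3+O(n_0)$ annuli. This completes the proof of Theorem 1(a) and (b).

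### 4.2 Return to stability

Complete stability also requires control of the blocks near the forcing and near the viscous edge. Let $\nu=\nu_0\lambda^{-4J}$ with $\nu_0\in I$. Error constants may now depend on $I$.

We are in Case I with $N=3J-1$ and $x=1+O(\lambda^{-2})$. The blocks are $j=1,4,\dots,N-1$. Replace $\mathcal A_1$ by the disc within its outer circle. Condition (16) holds in all $J$ regions. By (9), the exact values $\hat\mu_i=\omega_jm_{j+i}$ satisfy

$$\hat\mu_0\asymp\hat\mu_2\asymp1,\qquad\hat\mu_1\asymp\zeta,$$

with constants depending only on ε.

**Phase sector.** Number the shells from $j$, so that $D_i$ stands for $D_{j+i}$. The tail condition $\theta_1=\theta_2=0$ gives

$$L=\begin{pmatrix}0&-aD_{-2}&-D_0\\D_1&D_1&\epsilon D_0\\aD_0&aD_0&aD_0\end{pmatrix}.$$

The coefficients of $\det(s\operatorname{diag}\hat\mu+L)$ are

$$\begin{aligned}c_3&=\hat\mu_0\hat\mu_1\hat\mu_2,& c_2&=\hat\mu_0(aD_0\hat\mu_1+D_1\hat\mu_2),\\ c_1&=a^2D_0D_{-1}\hat\mu_0+aD_0^2\hat\mu_1+aD_{-2}D_1\hat\mu_2,& c_0&=a^3D_0D_{-1}D_{-2}.\end{aligned}$$

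Since $D_1\ge aD_{-1}$, we have $c_1c_2-c_0c_3\ge a^2D_0^3\hat\mu_0\hat\mu_1^2$. For $j\ge4$ the roots are therefore uniformly stable. For $j=1$ we have $c_0=0$, which gives one simple zero and two uniformly stable roots.

**Magnitude sector.** Return briefly to absolute shell numbers. Take a solution of the reduced tail problem with $x=1$, and set $\phi_{N+2}=\phi_N+\phi_{N+1}$. The first equation of (18) is then (17) at $n=N$.

Extend the tail back to shell $j$ by the unique value $\psi$ that also solves reduced row $j+2$. By (19),

$$e_n=A\,\frac{(-a)^n}{D_nD_{n+1}}\qquad(j\le n<N)$$

for some $A$. Define $e_N$ by the same formula. The second equation of (18) becomes

$$2D_{N+1}\phi_N=aD_{N-1}e_{N-1},\qquad\text{that is,}\qquad\phi_N=-e_N/2.$$

Consequently

$$\phi_{j+1}=-\big(e_{j+1}+e_{j+4}+\dots+e_{N-3}+\tfrac12e_N\big).$$

The terms alternate in sign, and $|e_{n+1}/e_n|=aD_n/D_{n+2}\le1-c$. Thus

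$$\phi_{j+1}=-\vartheta e_{j+1},\qquad c\le\vartheta\le1.$$

This includes the last block, where $\vartheta=\frac12$.

When $A=0$, the tail is a multiple of the periodic sequence $(1,0,1)$. The whole tail is therefore a uniformly bounded linear function of $(\phi_{j+1},\phi_{j+2})$. In block numbering,

$$\phi_3=\phi_2+\rho\phi_1,\qquad \psi=\phi_2-\rho'\phi_1,\qquad \rho+\rho'=\frac{e_0}{\phi_1}=\frac{D_2}{a\vartheta D_0},$$

with ρ and $\rho'$ bounded in terms of ε alone. The cascade and viscous terms of row 2 equal $aD_0(\psi-\phi_0)$. Hence

$$L=\begin{pmatrix}0&aD_{-2}&D_0\\-D_1&\rho D_1&D_1+aD_{-1}\\-aD_0&-a\rho'D_0&aD_0\end{pmatrix}.$$

Using $\vartheta\le1$, $D_1=\epsilon D_0+aD_{-1}$ and $D_2\ge a^2D_{-2}$, we find

$$\det L=aD_0\Big(\frac{D_1D_2}{a\vartheta}-a^2D_{-2}D_{-1}\Big)\ge\epsilon D_0^2D_2\ge c .$$

For large ζ, the coefficients of $\det(s\operatorname{diag}\hat\mu+L)$ satisfy

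$$c_3\asymp\zeta,\qquad c_2=aD_0\hat\mu_0\hat\mu_1+O(1),\qquad c_1=aD_0^2\hat\mu_1+O(1),\qquad c_0\asymp1,$$

with constants depending only on ε. So $c_1c_2\asymp\zeta^2$ exceeds $2c_0c_3$ once $\zeta\ge\zeta_1(\epsilon)$, and all the magnitude blocks are then stable.

**Conclusion of the proof.** In both sectors the cubics range over a compact family, independent of $j$, $J$ and λ. The true Schur complements differ from the matrices above by $O(\eta)$. By Rouché's theorem, each of the $J$ regions contains three eigenvalues, and the stable roots stay stable. The single phase eigenvalue near zero must be the exact zero mode, which is therefore simple.

These $3J=N+1$ eigenvalues exhaust the disc of Lemma 4, and no eigenvalue outside it has $\operatorname{Re}\sigma\ge0$. Together with (11), this proves Theorem 1(c) and (d). ∎

## 5 Summary and conclusions

For large shell ratio, the inertial-range response of the static GOY solution reduces to explicit cubics, with errors that do not grow as the viscosity vanishes. The viscous edge fixes both the period-three pattern of shell energies and the boundary conditions for the response. It thereby decides the stability of every inertial scale at once.

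The resulting transition differs from that of [1] in three ways. It occurs in the magnitude sector, its unstable modes are oscillatory, and it involves two thirds of that sector's inertial eigenvalues. For fixed $\epsilon>\epsilon_*$ and large λ, the solution is stable at $\nu=\nu_0\lambda^{-4J}$ for one interval of $\nu_0$. For another interval it has $2J+O(1)$ unstable modes. No limiting border of stability, independent of how ν tends to zero, can describe both sequences. The magnitude results apply unchanged to Gledzer's real model.

The theorems require λ to be large for the given ε, and we have not computed $\lambda_0$. They do not cover $\lambda=2$ or the neighborhood of $\epsilon_{bif}$, and they do not contradict the numerical data of [1]. It remains open whether the magnitude instability reported there is the continuation of the one proved here.

## Appendix A. Existence of the static solution

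Fix $N\ge2$ and $z_N=z\in[\lambda^{-3},\lambda^3]$. Take as unknowns $z_n$ for $n<N$ and $R_n$ for $n>N$, each in $[0,\epsilon/2]$.

The first relation of (5) defines $R_2,\dots,R_N$. They satisfy $\epsilon/2\le R_n\le C$ for $n<N$, and $c\lambda^{-3}\le R_N\le C$. Define $h_n=a+R_{n-1}(\epsilon-R_n)$. Then $h_n=z_nR_{n-1}R_n\in[0,C]$ for $3\le n\le N$, and $h_n\in[a,C]$ for $n>N$. The second relation of (5) is the fixed-point equation for the map

$$z_n\mapsto\frac{h_{n+3}}{\lambda^4R_{n+1}}\ \ (n<N),\qquad R_{N+1}\mapsto\frac{h_{N+3}}{\lambda^4z},\qquad R_{n+1}\mapsto\frac{h_{n+3}R_{n-1}R_n}{\lambda^4h_n}\ \ (n>N). \tag{21}$$

All its values are nonnegative and $O(\lambda^{-1})$, so it preserves the box.

In the recursion for $R_n$ with $n\le N$,

$$\Big|\frac{\partial\log R_n}{\partial\log R_{n-1}}\Big|=\frac a{a+\epsilon R_{n-1}}\le1-c.$$

Hence $\log R_n$ for $n\le N$, and every $h_n$, is uniformly Lipschitz in the unknowns in the supremum norm. The map (21) therefore has Lipschitz constant $O(\lambda^{-1})$. It has a unique fixed point, which depends continuously on $z$. Its entries are positive, by upward induction for the $R_n$ and then downward induction for the $z_n$.

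Set $\Delta_1=1/(1+z_1)$, $\Delta_n=R_n\Delta_{n-1}$ and $d_n=\epsilon\Delta_{n-1}+a\Delta_{n-2}-\Delta_n>0$. Define ν by the second equation of (4) at $n=1$. By (6) that equation then holds for all $n$, and

$$u_n=\frac{(d_1d_n)^{1/2}}{\nu k_n}$$

is a positive static solution.

We thus have one arc of solutions for each $N$. The endpoint $z=\lambda^3$ of arc $N+1$ has $R_{N+1}\asymp\lambda^{-3}$ and $z_N\asymp\lambda^{-1}$. By uniqueness it also lies on arc $N$, so the union of the arcs is connected. On it ν is continuous. At $z=1$ the label $N$ is the index defined in Section 1.1, and (10) shows that $\nu\to0$ as $N\to\infty$. Every sufficiently small ν is therefore attained. ∎

## Appendix B. Exact scaling at fixed shell ratio

Fix λ and $z$. By Lemma 2, a positive static solution with index $N$ and $z_N=z$ is the fixed point of (21).

Number its variables from $N$. Any pointwise limit as $N\to\infty$ solves the two-sided version of (21), because the recursion for $R_n$ forgets its starting value geometrically. The same Lipschitz bound makes this limit unique. So all these variables converge.

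Now let $j\to\infty$ and $N-j\to\infty$, with $\sigma=\omega_js\in\mathcal A_j$. By (6), (7) and dominated convergence, $\Delta_{N+k}$, $d_{N+k}$ and $\omega_jm_{j+k}$ converge for each fixed $k$. Also $\Delta_{j+k}\to D_\infty$, $d_{j+k}\to0$ and $\kappa_{N+k}\to0$.

The Neumann series for the frozen rows, for (13) and for (20) converge uniformly. Their terms have limits, by dominated convergence and (16), so their sums do too.

For the magnitude tail, row $n$ differs from the constant-coefficient recursion by $O(2^{j-n}+2^{n-N}+a^n)$. The three-step transfer matrix of that recursion is diagonalizable, with eigenvalues $1,1,1,-a^3$, so its powers converge. Split the true product of transfer matrices at $j+3k$ and $N-1-3k$. Take the limit at fixed $k$, and then let $k\to\infty$. The perturbations in the middle factor sum to $O(2^{-3k})$ in the limit, so the product converges. The two conditions defining $\mathcal T_l$ therefore converge as well.

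Thus $F(s)$ converges locally uniformly. Its three zeros stay away from the boundary of the annulus by Section 3.5, so they converge by Hurwitz's theorem. This completes the proof of Theorem 3. ∎
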